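\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title{Counting friezes with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Friezes, marked surfaces, cluster algebras, Farey tree, integral points}

\begin{abstract}
We count positive integral friezes with arbitrary coefficients on every bordered surface with at least three marked points. We give an exact formula for each choice of coefficients, and an asymptotic formula for the friezes whose coefficients have bounded product. The leading constant is explicit, and we evaluate it in types $A_n$ and $D_n$.
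\end{abstract}
\maketitle

\section{Introduction}

A frieze is a specialization of a cluster algebra in which every cluster variable becomes a positive integer. Conway and Coxeter \cite{CC} showed that friezes of type $A_n$ are counted by the Catalan numbers. Fontaine and Plamondon \cite{FP} found that in type $D_n$ their number is
\begin{equation}\label{eq:FP}
\sum_{m=1}^n \tau(m)\binom{2n-m-1}{n-m},
\end{equation}
where $\tau$ is the divisor function. Finiteness is now known uniformly in all Dynkin types \cite{GM}, and Zhang \cite{Zhang} has completed the enumeration. Felikson and Tumarkin \cite{FeT} have classified friezes on all bordered surfaces.

These results set the frozen variables equal to $1$. Friezes with other coefficients go back to Propp \cite{Propp}. Cuntz, Holm and J{\o}rgensen \cite{CHJ} asked how many of them have given coefficients, and proved that for a polygon the number is finite. The question is arithmetic from the start: the answer is $\tau(c_1c_3+c_2c_4)$ for a quadrilateral and $\tau(c_1+c_2)^2$ for a punctured digon. Here we treat it for surfaces of any genus, with any number of punctures.

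Let $S$ be a compact connected oriented surface with nonempty boundary and Euler characteristic $\chi$. Let $M$ be a set of marked points, consisting of $k$ punctures and $b$ points on the boundary, at least one on each component. We assume throughout that $b+k\geq3$. The cluster algebra of $(S,M)$ has rank $n=b+3k-3\chi$, and has one frozen variable for each of the $b$ boundary arcs \cite{FST,FT}.

A \emph{frieze with coefficients $c=(c_1,\dots,c_b)$} assigns a positive integer to each tagged arc, and the positive integer $c_j$ to the $j$-th boundary arc, in such a way that the exchange relations hold. Let $N(c)$ be the number of such friezes modulo the group of mapping classes that fix $M$ pointwise. This group is trivial in types $A_n$ and $D_n$.

Colour the points of $M$ black, add a white point inside each boundary arc, and call the resulting set $M^+$. Ideal triangulations of $(S,M^+)$ are considered up to orientation-preserving homeomorphisms fixing $M^+$, so there are finitely many.

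\begin{theorem}[\ref{thm:exact}]
For every $c$, the number $N(c)$ is finite. It is given by an explicit finite sum over triangulations of $(S,M^+)$ whose arcs are labelled by words in two letters.
\end{theorem}

When all $c_j=1$, this sum reduces to the counts of \cite{CC,FP,FeT}. Our main result determines the size of $N(c)$ on average. Call a triangulation \emph{admissible} if no arc has two black ends. With $H_a=1+\frac12+\dots+\frac1a$, put
\[
K(S,M)=\sum_{T\text{ admissible}}\ \prod_{x\text{ puncture}}H_{\deg_T(x)},\qquad D=n+b+k .
\]

\begin{theorem}\label{thm:main}
As $X\to\infty$,
\[
\sum_{c_1\cdots c_b\leq X}N(c)\sim\kappa\,\frac{X(\log X)^{D-1}}{(D-1)!},
\]
where
\[
\kappa=\frac{K(S,M)}{2^{\,b+k-\chi}\,\zeta(2)^{k-\chi}}\prod_p\Big(1+\frac{1-(p+1)^{\chi}}{p^{\,b+k}}\Big)>0 .
\]
\end{theorem}

The exponent $D$ is the dimension $n+b$ of the cluster variety, increased by one for each puncture. In Dynkin types the constant has a closed form.

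\begin{corollary}\label{cor:AD}
The number of friezes whose coefficients have product at most $X$ is asymptotic to
\[
\frac{\zeta(2)}{2^{n+2}\zeta(n+2)}\cdot\frac1{3n+7}\binom{4n+8}{n+2}\cdot\frac{X(\log X)^{2n+2}}{(2n+2)!}
\]
in type $A_n$, and to
\[
\frac1{2^n\zeta(n)}\sum_{m=1}^nH_m\binom{4n-m-1}{n-m}\cdot\frac{X(\log X)^{2n}}{(2n)!}
\]
in type $D_n$.
\end{corollary}

Thus Catalan numbers give way to Fuss--Catalan numbers, and the divisor function in \eqref{eq:FP} gives way to the harmonic numbers.

The use of the Farey tessellation for friezes on surfaces is due to Felikson and Tumarkin \cite{FeT}; see \cite{KSSZ} for rational friezes on polygons. With coefficients, two things change. The boundary arcs cut across the tessellation, and the surface need not have a preferred integral structure. We deal with the first point by passing to a subtree of the Farey tree, and with the second by counting vertices minus edges in Bruhat--Tits trees. Counting through trivalent graphs with long edges is an idea that we take from Erlandsson and Souto \cite{ES}, who work on closed surfaces. In our case the cusps contribute to the main term. Averages of a similar kind, for integral points on Markoff surfaces, were computed by Ghosh and Sarnak \cite{GS}.

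We obtain only the leading term of the asymptotics, and we do not treat surfaces with fewer than three marked points or the types $E_6$, $E_7$, $E_8$.

\section{Friezes on marked surfaces}

\subsection{The geometric model}
We recall the following result.

\begin{theorem}[\cite{Penner,FT}]
Taking $\lambda$-lengths gives a bijection between decorated hyperbolic structures on $(S,M)$ and positive real solutions of the exchange relations.
\end{theorem}

We use it in a concrete form. The universal cover of $S\setminus M$ is the convex hull in the hyperbolic plane $\HH$ of a set $\widetilde M\subset\mathbb P^1(\R)$ of lifts of marked points. Its sides are the lifts of the boundary arcs. The deck group is a finitely generated, discrete, torsion-free subgroup $\Gamma\subset\PSL_2(\R)$. The decoration is an equivariant choice of nonzero vectors $\pm v_x\in\R^2$ on the lines $x\in\widetilde M$. A plain arc with a lift from $x$ to $y$ has value $|\det(v_x,v_y)|$.

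If $x$ lifts a puncture, its stabilizer is generated by
\begin{equation}\label{eq:parabolic}
u\longmapsto u+\det(v_x,u)\,v'_x,\qquad v'_x=hv_x,
\end{equation}
where $h>0$ is the length of the horocycle. For a notched end, one replaces $v_x$ by $v'_x$. A loop around a once-punctured monogon has as its value the product of the values of the two tagged arcs inside it.

The mapping class group acts freely on hyperbolic structures. Indeed, an orientation-preserving isometry fixing $M$ has a lift fixing three consecutive boundary points of $\widetilde M$.

\subsection{Integrality}
The next lemma extends the integrality of a frieze from simple arcs to all arcs.

\begin{lemma}\label{lem:int}
A decorated structure is a frieze with coefficients if and only if any two of the vectors $v_x$, $v'_x$ have integral determinant. In that case these vectors generate a $\Gamma$-stable lattice.
\end{lemma}

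\begin{proof}
The condition is clearly sufficient. Suppose that we are given a frieze. Passing from triangle to triangle in an ideal triangulation and using Cramer's rule, we see that all $v_x$ lie in the $\Q$-span $V$ of two of them. So $\Gamma$ preserves $V$, its traces are rational, and each $h$ in \eqref{eq:parabolic} is rational.

We claim that every simple closed curve $\delta$ has integral trace. This is clear if $\delta$ is contractible or surrounds a single puncture. Otherwise its holonomy has a lift with eigenvalues $\theta^{\pm1}$, where $\theta>1$. Choose an arc that crosses $\delta$ essentially. Its images under the powers of the Dehn twist along $\delta$ have values $|\sum_i a_i\theta^{ij}|$, $j\in\Z$, for some finite family of constants $a_i$. These values are integers. They are unbounded as $j\to+\infty$ and as $j\to-\infty$, since only finitely many arcs have value below a given bound. Hence $a_i\neq0$ for some $i>0$ and for some $i<0$. By Fatou's lemma, the characteristic roots of a linear recurrence sequence of integers are algebraic integers. So $\theta$ and $\theta^{-1}$ are algebraic integers, and the claim follows.

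By the skein relations \cite{MW}, each $\det(v_x,v_y)$ is a polynomial over $\Z$ in the values of simple arcs, the values of boundary arcs and the traces of simple closed curves. It is therefore an integer. The same argument applies after changing the tags at any set of punctures. The only case left is $\det(v'_x,v_y)$, where $x$ and $y$ lift the same puncture. This is a rational number whose square is the integer $\det(v_x,v_y)\det(v'_x,v'_y)$, so it is an integer.

Finally, all the vectors lie in the dual of the lattice spanned by two independent ones.
\end{proof}

\section{Description of all friezes}

\subsection{Labelled triangulations}
Put
\[
L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad R=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
We identify words in $L,R$ with the matrices of $\SL_2(\Z)$ that have nonnegative entries. The \emph{norm} $\|W\|$ of a word is the sum of its entries. Transposition reverses a word and exchanges its letters.

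A triangulation $T$ of $(S,M^+)$ has $n+b$ arcs, not counting boundary segments. We call an arc \emph{white}, \emph{mixed} or \emph{black} if it has zero, one or two black ends. A \emph{labelling} of $T$ assigns a word to each direction of crossing each arc, with opposite directions receiving transposed words, subject to these rules:
\begin{enumerate}
\item a white arc carries any word, possibly empty;
\item a mixed arc, crossed with its black end on the right, carries $R^a$ for some $a\geq0$;
\item a black arc carries the empty word.
\end{enumerate}
The \emph{length} of an arc is one more than its number of letters. We attach three kinds of invariants to a labelled triangulation $\omega$.

First, go around the $j$-th white point, keeping it on the left, and let $W_1,\dots,W_f$ be the words crossed. Put
\[
\hat c_j(\omega)=\|W_1LW_2L\cdots LW_f\|,
\]
with $\hat c_j(\omega)=1$ if $f=0$.

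Second, let $m_i(\omega)$ be the sum of the lengths of the arcs at the $i$-th puncture, loops being counted twice.

Third, take the graph dual to $T$, with an infinite leg for each boundary segment. Subdivide each edge by one vertex per letter. On each leg write infinitely many letters $R$, read with the black point on the right. At each new vertex attach an infinite binary tree, on the side that makes the edge turn left for $L$ and right for $R$. This gives a trivalent ribbon graph. Its universal cover is the tree $\mathcal T$ dual to the Farey tessellation, whose group of orientation-preserving automorphisms is $\PSL_2(\Z)$. The deck group is thus a subgroup $\Gamma_\omega\subset\PSL_2(\Z)$, defined up to conjugacy. For a prime $p$, let $\iota_p(\omega)$ be the number of $\Gamma_\omega$-stable lines in $\mathbb F_p^2$.

For squarefree $d\geq1$, set
\[
t_d(\omega)=\prod_{i=1}^k\tau\big(m_i(\omega)/d\big),\qquad w_d(\omega)=\prod_{p\mid d}\big(1-\iota_p(\omega)\big),
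\]
where $\tau$ vanishes on non-integers.

\begin{theorem}\label{thm:exact}
Let $x_j,y_j$ be the ends of the $j$-th boundary arc. Then
\[
N(c)=\sum_{(d,\omega,\mu)}t_d(\omega)\,w_d(\omega).
\]
Here $d$ is squarefree, $\omega$ is a labelled triangulation, $\mu$ assigns a positive integer to each boundary point of $M$, and
\[
c_j=d\,\mu(x_j)\,\mu(y_j)\,\hat c_j(\omega)\qquad(1\leq j\leq b).
\]
The sum is finite.
\end{theorem}

If all $c_j=1$, then no arc ends at a white point. Removing the triangles at the white points leaves an ideal triangulation of $(S,M)$, counted with weight $\prod_x\tau(\deg x)$. This is the count of \cite{FeT}, and for a punctured disc it is \eqref{eq:FP}.

We prove the theorem in two steps. A \emph{Farey structure} is a hyperbolic structure on $(S,M)$, realized so that $\Gamma\subset\PSL_2(\Z)$ and $\widetilde M\subset\mathbb P^1(\Q)$. It is taken up to $\PSL_2(\Z)$ and up to mapping classes. Let $\pm u_x$ be the primitive vector on the line $x$. A Farey structure has invariants analogous to those above: the numbers $\hat c_j=|\det(u_x,u_y)|$ for lifts $(x,y)$ of the boundary arcs, the widths $m_i$ of the punctures, and the numbers $\iota_p$ of $\Gamma$-stable lines modulo $p$.

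\subsection{From Farey structures to triangulations}

\begin{proposition}\label{prop:farey}
Farey structures are in bijection with labelled triangulations. The bijection preserves $\hat c_j$, $m_i$ and $\iota_p$.
\end{proposition}

\begin{proof}
The components of $\HH\setminus\mathcal T$ are regions $D_x$ indexed by $x\in\mathbb P^1(\Q)$. Given a Farey structure, let $\mathcal Y$ be the smallest subtree of $\mathcal T$ containing the lines $\partial D_x$ for all $x\in\widetilde M$. The edge between $D_x$ and $D_y$ lies in $\mathcal Y$ exactly when both closed intervals of the circle with ends $x,y$ meet $\widetilde M$. Any two rationals are joined by a Farey path inside either interval that they bound. Hence, for $x,y\notin\widetilde M$, the regions $D_x$ and $D_y$ lie in the same component of $\HH\setminus\mathcal Y$ exactly when one of these intervals misses $\widetilde M$.

Every accumulation point of $\widetilde M$ is a limit point of $\Gamma$. Since $\Gamma$ is finitely generated, its limit points are conical or parabolic \cite[\S10.2]{Beardon}. A rational point is not conical for any subgroup of $\PSL_2(\Z)$, so a rational accumulation point lifts a puncture. Every rational outside $\widetilde M$ therefore lies in an interval cut off by a lifted boundary arc. We conclude that $\HH\setminus\mathcal Y$ has one component for each point of $\widetilde M$ and one for each lifted boundary arc, and no others.

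The group $\Gamma$ acts freely on $\mathcal T$. The complement of $\mathcal Y/\Gamma$ in $\HH/\Gamma$ consists of $k$ punctured discs and $2b$ half-planes, indexed by $M^+$. The graph $\mathcal Y/\Gamma$ has no leaves, has finitely generated fundamental group, and has $2b$ ends. So it has finitely many trivalent vertices. After forgetting its bivalent vertices, it is dual to an ideal triangulation of $(S,M^+)$.

Label each edge by the sequence of turns that it makes in $\mathcal T$ at its bivalent vertices. A path along $\partial D_x$, with $D_x$ on its right, always turns right. Hence rules (2) and (3) hold, and the legs carry the prescribed letters. The graph $\mathcal T/\Gamma$ is then the ribbon graph constructed from this labelling, so $\Gamma=\Gamma_\omega$.

Conversely, start from a labelled triangulation $\omega$. No trees are attached inside the black faces, so these faces lift to regions $D_x$. The convex hull of the corresponding points $x$, divided by $\Gamma_\omega$, is a Farey structure on $(S,M)$. Each lifted arc of the triangulation has a black point on each of its two closed sides. So the subtree $\mathcal Y$ of this structure is the preimage of the dual graph. The two constructions are therefore mutually inverse.

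It remains to compare the invariants. To an oriented edge of $\mathcal T$ attach the matrix whose columns are the primitive vectors of the regions on its left and right, with signs such that their sum belongs to the region ahead. A left or right turn multiplies this matrix on the right by $L$ or $R$. Going around the $i$-th puncture gives $L^{m_i(\omega)}$, so the width is $m_i(\omega)$. Going along the $j$-th white face, from one leg to the other, gives a matrix
\[
W=R^aLW_1L\cdots W_fLR^{a'}.
\]
The ends of the boundary arc are the regions on the right at the start and at the finish. Their determinant is, up to sign, the entry
\begin{equation}\label{eq:entry}
W_{12}=e_1^{T}LW_1L\cdots W_fLe_2=\hat c_j(\omega).\qedhere
\end{equation}
\end{proof}

\subsection{From friezes to Farey structures}
Fix a frieze. Let $\Lambda_0$ be the lattice of Lemma \ref{lem:int}; its covolume is a positive integer. A \emph{model} of the frieze is a $\Gamma$-stable lattice $\Lambda\supset\Lambda_0$ whose covolume $d$ is a squarefree integer. Its \emph{weight} is $\prod_{p\mid d}(1-\iota_p(\Lambda))$, where $\iota_p(\Lambda)$ counts the $\Gamma$-stable lines in $\Lambda/p\Lambda$.

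\begin{lemma}\label{lem:models}
A frieze has finitely many models, and their weights sum to $1$.
\end{lemma}

\begin{proof}
A lattice is determined by its completions, so it suffices to argue at one prime $p$. Let $e$ be the $p$-adic valuation of the covolume of $\Lambda_0$. Consider the tree of homothety classes of $\Z_p$-lattices in $\Lambda_0\otimes\Q_p$ \cite[II.1]{Serre}. Each class has a unique representative whose covolume has valuation $0$ or $1$, and we call the class even or odd accordingly. This representative contains $\Lambda_0$ exactly when the class is at distance at most $e$ from $[\Lambda_0]$.

The local models are thus the $\Gamma$-fixed vertices of a ball. They form a finite subtree, which contains $[\Lambda_0]$. Every edge of this subtree has exactly one odd end. An odd vertex $\Lambda$ of the subtree is at distance at most $e-1$ from the centre, so all of its $\iota_p(\Lambda)$ fixed neighbours belong to the subtree. The sum of the local weights is therefore the number of vertices minus the number of edges, which is $1$.
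\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Given a frieze and a model $\Lambda$ of covolume $d$, apply an element of $\SL_2(\R)$ to make $\Lambda=\sqrt d\,\Z^2$. This element is unique up to $\SL_2(\Z)$, and we obtain a Farey structure. We have $v_x=\pm\sqrt d\,\mu(x)u_x$ and, at punctures, $v'_x=\pm\sqrt d\,\mu'(x)u_x$, where $\mu,\mu'$ are positive integers depending only on the marked point. Then $c_j=d\mu(x_j)\mu(y_j)\hat c_j$. By \eqref{eq:parabolic}, the width of a puncture $x$ is $d\mu(x)\mu'(x)$.

Conversely, take a Farey structure, a squarefree $d$, values of $\mu$ on the boundary, and a factorization $m_i=d\mu\mu'$ at each puncture. By Lemma \ref{lem:int}, these data define a frieze together with a model. There are $t_d$ choices for the factorizations. The mapping class group acts freely, so Lemma \ref{lem:models} and Proposition \ref{prop:farey} give the formula.

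Every nonempty label is a subword of the word defining some $\hat c_j$, so its norm is at most $c_j$. Hence the sum is finite.
\end{proof}

\section{Counting friezes}

We now prove Theorem \ref{thm:main}. Implied constants may depend on $(S,M)$. Put $P(\omega)=\prod_j\hat c_j(\omega)$ and
\[
S_d(Y)=\sum_{P(\omega)\leq Y}t_d(\omega)w_d(\omega).
\]
By Theorem \ref{thm:exact},
\begin{equation}\label{eq:sum}
\sum_{c_1\cdots c_b\leq X}N(c)=\sum_{d\text{ squarefree}}\ \sum_{\mu_1,\dots,\mu_b\geq1}S_d\Big(\frac X{d^b\mu_1^2\cdots\mu_b^2}\Big).
\end{equation}
The main step is the following.

\begin{proposition}\label{prop:Sd}
For fixed squarefree $d$, as $Y\to\infty$,
\[
S_d(Y)=\Big(\frac{K(S,M)}{(2\zeta(2))^{b+k-\chi}\,d^k}\prod_{p\mid d}\big(1-(p+1)^\chi\big)+o(1)\Big)\frac{Y(\log Y)^{D-1}}{(D-1)!}.
\]
\end{proposition}

\subsection{Distribution of the labels}
For a word $W$, let $q=\|W\|$. Let $s$ be the sum of its first row, $t$ the sum of its first column, and $\alpha$ its top left entry. Then $\alpha q-st=1$, and
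\[
W\longmapsto\begin{pmatrix}\alpha&s\\t&q\end{pmatrix}=RWL
\]
is a bijection onto the matrices of $\SL_2(\Z)$ with $0<s,t<q$. In particular, at most $Q^2$ words have norm at most $Q$. We call $z=s/q$ and $z'=t/q$ the \emph{slopes} of $W$; transposition exchanges them. A direct computation gives
\begin{equation}\label{eq:rankone}
W=q\begin{pmatrix}z\\1-z\end{pmatrix}\begin{pmatrix}z'&1-z'\end{pmatrix}+\frac1q\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\end{equation}

A \emph{run} is a maximal string of equal letters. If $W$ begins with exactly $r\geq0$ letters $L$, then $z/(1-z)\leq r+1$. By symmetry, a word with a slope outside $[\varepsilon,1-\varepsilon]$ has an initial or final run of length at least $1/\varepsilon-2$.

The next lemma is a standard consequence of Weil's bound.

\begin{lemma}\label{lem:words}
Fix $d\geq1$, a class in $\SL_2(\Z/d\Z)$, and intervals $I,I'\subset(0,1)$. The number of words in that class with $q^2\leq Z$, $z\in I$ and $z'\in I'$ is asymptotic to
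\[
\frac{|I|\,|I'|}{2\zeta(2)\,|\SL_2(\Z/d\Z)|}\,Z .
\]
\end{lemma}

\begin{proof}
The class prescribes residues $\alpha_0,s_0,t_0,q_0$ modulo $d$. For $q\equiv q_0\pmod d$, let $A_q$ be the set of pairs $(s,t)$ modulo $dq$ such that
\[
s\equiv s_0,\quad t\equiv t_0\pmod d,\qquad st\equiv\alpha_0q-1\pmod{dq}.
\]
Each $t\equiv t_0\pmod d$ that is prime to $q$ occurs in exactly one such pair. Counting primitive vectors $(t,q)$ in a triangle gives
\[
\sum_{q^2\leq Z}|A_q|\sim\frac{d^2Z}{2\zeta(2)\,|\SL_2(\Z/d\Z)|}.
\]
It remains to see that $A_q/q$ equidistributes in $(\R/d\Z)^2$ as $q\to\infty$.

The units $u\equiv1\pmod d$ of $\Z/dq\Z$ act freely on $A_q$ by $(s,t)\mapsto(us,u^{-1}t)$, and there are $\gg q^{1-\epsilon}$ of them. Fix $(h,h')\neq(0,0)$. The sum of $\exp(2\pi i(hs+h't)/dq)$ over an orbit is bounded by the largest of the Kloosterman sums $|\mathrm{Kl}(hs+jq,h't;dq)|$, $0\leq j<d$. Since $s$ and $t$ are prime to $q$, the gcd of the three arguments is bounded in terms of $h,h',d$. Weil's bound \cite[Corollary 11.12]{IK} gives $O(q^{1/2+\epsilon})$, and Weyl's criterion applies.
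\end{proof}

The harmonic numbers come from the arcs at a puncture.

\begin{lemma}\label{lem:puncture}
Fix $a,d\geq1$ and residues $\beta_1,\dots,\beta_a$ modulo $d$ whose sum is $0$. Then
\[
\sum_{\substack{\ell_1\cdots\ell_a\leq Z\\ \ell_i\equiv\beta_i\ (d)}}\tau\Big(\frac{\ell_1+\dots+\ell_a}d\Big)\sim\frac{H_a}{d^a}\,\frac{Z(\log Z)^a}{a!}.
\]
\end{lemma}

\begin{proof}
Split the sum according to the first index at which $\ell_i$ is largest, and consider the index $1$. Fix the other variables, with product $\Pi$ and maximum $\lambda$, where $\lambda\Pi\leq Z$; if $a=1$, take $\Pi=\lambda=1$. The argument of $\tau$ runs over consecutive integers, from $O(\lambda)$ to $Z/d\Pi+O(\lambda)$. By Dirichlet's formula, the sum over $\ell_1$ is
\[
\frac Z{d\Pi}\log\frac Z\Pi+O\Big(\frac Z\Pi+\lambda\log Z\Big).
\]
The errors add up to $O(Z(\log Z)^{a-1})$.

Summing the main terms over the other variables and over the $a$ cases, we get
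\[
(1+o(1))\frac Z{d^a}\int\max_i\xi_i\;d\xi_2\cdots d\xi_a,
\]
where the integral is over the simplex $\xi_i\geq0$, $\sum\xi_i=\log Z$. This simplex has volume $(\log Z)^{a-1}/(a-1)!$. The mean of $\max\xi_i$ on it is $(H_a/a)\log Z$, because the maximum of $a$ independent standard exponential variables has mean $H_a$.
\end{proof}

\subsection{Upper bounds}
The norm of a product of words can be much smaller than the product of their norms, because runs of $L$ can merge. The next lemma controls this loss.

\begin{lemma}\label{lem:upper}
For $Y\geq2$ and all squarefree $d$,
\[
\sum_{P(\omega)\leq Y}t_d(\omega)\ll d^{-k}\,Y(\log Y)^{D-1}.
\]
Moreover:
\begin{enumerate}
\item the terms in which some white arc has an initial or final run of length at least $r\geq1$ contribute $O(r^{-1/2}Y(\log Y)^{D-1})$;
\item the terms in which some arc carries a word of norm at most $Q_0$ contribute $O_{Q_0}(Y(\log Y)^{D-2})$.
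\end{enumerate}
\end{lemma}

\begin{proof}
Both $LR$ and $RL$ have all entries at least $1$, and deleting the first or last letter of a word divides its norm by at most $2$. Therefore
\begin{equation}\label{eq:cut}
\|UV\|\geq\tfrac14\|U\|\,\|V\|
\end{equation}
whenever the last letter of $U$ differs from the first letter of $V$.

Fix the triangulation. Write the word on each white arc either as a single run (possibly empty), or as an initial run, a \emph{core} and a final run. In the first case we declare the core empty. Group the labellings into dyadic boxes, according to the norms $Q_e$ of the cores, the norms $\rho_f$ of these runs, and the lengths $A_e$ of the mixed arcs. Put
\[
\Theta=\prod Q_e^2\prod\rho_f\prod A_e,\qquad \rho=\max(1,\max_f\rho_f).
\]
A box contains $O(\Theta)$ labellings.

Consider the words $W_1L\cdots LW_f$ at all the white points together. Each core appears twice, once transposed. The word on each mixed arc appears once, as a string of $R$'s. Each initial or final run of a white arc appears once as a string of $R$'s and once as a string of $L$'s. Merge adjacent strings of $L$'s, including the separating letters, into blocks. The words are then cut into boundedly many cores, strings of $R$'s and blocks of $L$'s, and the letter changes at every cut. Some block has norm $\gg\rho$, unless $\rho=1$. So \eqref{eq:cut} gives
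\[
P(\omega)\gg\Theta\rho .
\]

Next we sum $t_d$ over a box that meets $\{P\leq Y\}$. At the $i$-th puncture, first sum over the length of a mixed arc whose $A_e$ is largest. Then $m_i$ takes distinct values of size $O(A_e)$, and
\[
\sum_{m\ll A_e}\tau(m/d)\ll(A_e/d)\log Y .
\]
If there is no mixed arc at that puncture, then $m_i$ is bounded and $\tau(m_i/d)\ll1/d$. Different punctures involve different mixed arcs. So the box contributes $O(d^{-k}\Theta(\log Y)^k)$.

Fix the $\rho_f$. There are at most $n+b$ further dyadic parameters $Q_e,A_e$, and they satisfy $\Theta\ll Y/\rho$. The sum of $\Theta$ over them is $O(\rho^{-1}Y(\log Y)^{n+b-1})$. The sum of $\rho^{-1}$ over the dyadic values of the $\rho_f$ converges, and its part with $\rho\gg r$ is $O(r^{-1/2})$. This proves the first bound and (1). In case (2), one of the $n+b$ parameters is bounded or absent, which saves a factor $\log Y$.
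\end{proof}

\subsection{The main term}

\begin{proof}[Proof of Proposition \ref{prop:Sd}]
Here constants may depend on $d$. Fix a small $\varepsilon>0$ and a large $Q_0$. By Lemma \ref{lem:upper}, we may keep only the labellings in which all words have norm greater than $Q_0$ and all slopes of white arcs lie in $[\varepsilon,1-\varepsilon]$. The error is $(O(\varepsilon^{1/2})+o(1))Y(\log Y)^{D-1}$. Black arcs carry the empty word, so only admissible triangulations remain.

Fix an admissible $T$, with $E$ white arcs and $F$ triangles having three white corners. In the dual graph, contract the boundary of each black face to a point. The result is a graph with $F+b+k$ vertices and $E$ edges, onto which $S$ retracts. Hence
\begin{equation}\label{eq:euler}
F-E=\chi-b-k .
\end{equation}

\emph{Step 1. The value of $P$.} Substitute \eqref{eq:rankone} into \eqref{eq:entry} for each white arc. For a mixed arc of length $\ell$, substitute $R^{\ell-1}=\ell\,(e_2e_1^T+O(1/\ell))$. The leading term is a product of the norms $q$, the lengths $\ell$, and one factor for each white corner of a triangle.

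In a triangle with a black corner, these factors are $e_1^TL(z,1-z)^T=1$ and $(z,1-z)Le_2=1$. In a triangle with three white corners, let $z_1,z_2,z_3$ be the first slopes of the words read outwards across its sides, in the appropriate cyclic order. The three factors are
\[
(z_i,1-z_i)\,L\,(z_{i+1},1-z_{i+1})^T=1-z_{i+1}(1-z_i)\geq\varepsilon .
\]
Write $\Phi(z_1,z_2,z_3)$ for their product. Then
\begin{equation}\label{eq:approx}
P(\omega)=\big(1+O_\varepsilon(Q_0^{-1})\big)\prod_{\text{white}}q_e^2\prod_{\text{mixed}}\ell_e\prod_{\text{white triangles}}\Phi .
\end{equation}
Each of the $2E$ slopes enters at most one factor $\Phi$.

\emph{Step 2. Counting with fixed residues.} Cut $[\varepsilon,1-\varepsilon]$ into short intervals, and fix an interval for each slope. Also fix the classes modulo $d$ of the words on the white arcs and of the lengths of the mixed arcs. The weight $t_d$ vanishes unless $d$ divides every $m_i$, so assume that it does. The weight $w_d$ is now constant, and $\prod\Phi$ is nearly constant. We must sum $t_d$ under a bound on $\prod q_e^2\prod\ell_e$.

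We may drop the condition that all norms exceed $Q_0$. Indeed $P\ll\prod q_e^2\prod\ell_e$ for every labelling, so Lemma \ref{lem:upper}(2) applies to the terms added. The variables then fall into independent groups: one for each white arc, one for each mixed arc ending at a black boundary point, and one for each puncture. By Lemmas \ref{lem:words} and \ref{lem:puncture}, each group has a counting function asymptotic to $C\,Z(\log Z)^{e-1}/(e-1)!$. Here $e=1$ for an arc, and $e=a+1$ for a puncture of degree $a$. A mixed arc ending on the boundary has $C=1/d$.

By partial summation, the counting function of a product of such groups has the same form. The constants $C$ multiply and the exponents $e$ add. The exponents here add up to $n+b+k=D$.

Now sum over the intervals and the classes. At a puncture of degree $a$ there are $d^{a-1}$ classes with $d\mid m_i$. Let $Y\to\infty$, then $Q_0\to\infty$, then let the mesh and $\varepsilon$ tend to $0$. We find that $T$ contributes to the coefficient of $Y(\log Y)^{D-1}/(D-1)!$ the amount
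\begin{equation}\label{eq:contribution}
\frac{J^F}{(2\zeta(2))^E}\cdot\frac{\overline w_d}{d^k}\prod_{x\text{ puncture}}H_{\deg_T(x)},\qquad J=\int_{[0,1]^3}\frac{dz_1\,dz_2\,dz_3}{\Phi}.
\end{equation}
Here $\overline w_d$ is the mean of $w_d$ over the classes for which $d$ divides every $m_i$.

\emph{Step 3. The integral.} Put $u=1-z_2$ and $v=z_3$. Integration in $z_1$ gives
\[
J=\int_0^1\!\!\int_0^1\frac{-\log(uv)}{(1-uv)^2}\,du\,dv=\sum_{j\geq1}j\cdot\frac2{j^3}=2\zeta(2).
\]
By \eqref{eq:euler}, the first factor in \eqref{eq:contribution} equals $(2\zeta(2))^{\chi-b-k}$, whatever $T$ is.

\emph{Step 4. The mean of $w_d$.} Choose a spanning tree of the contracted graph. It omits $1-\chi$ edges, all dual to white arcs. The group $\Gamma_\omega$ is generated by conjugates of the $L^{m_i}$, which are trivial modulo $d$, and by one element $AW_eB$ for each omitted edge $e$. The matrices $A$ and $B$ do not involve the words on the omitted edges.

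Fix all the other classes. Then these $1-\chi$ generators are independent and uniformly distributed in $\SL_2(\Z/d\Z)$. For $p\mid d$, each of the $p+1$ lines is therefore stable with probability $(p+1)^{\chi-1}$, and different primes are independent. Thus $\overline w_d=\prod_{p\mid d}(1-(p+1)^\chi)$. Summing \eqref{eq:contribution} over $T$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $0\leq\iota_p\leq p+1$, we have $|w_d|\leq d$. By Lemma \ref{lem:upper}, the general term of \eqref{eq:sum} is
\[
O\big(d^{1-b-k}(\mu_1\cdots\mu_b)^{-2}X(\log X)^{D-1}\big).
\]
This is summable because $b+k\geq3$. So we may apply Proposition \ref{prop:Sd} term by term. The sum over $\mu$ gives $\zeta(2)^b$, and the sum over $d$ gives the Euler product in $\kappa$.

Since $\chi\leq1$, this product converges absolutely and its factors are positive. Finally, admissible triangulations exist. Enclose each puncture in a self-folded triangle based at a white point, and cut off each black boundary point by an arc joining its white neighbours. What remains has $b+k\geq3$ sides and only white vertices, so it can be triangulated. Hence $\kappa>0$.
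\end{proof}

\section{Friezes of types $A_n$ and $D_n$}

It remains to compute $K(S,M)$ for a disc with at most one puncture.

\begin{proposition}\label{prop:count}
The disc with $j+1\geq3$ boundary marked points has $\frac1{3j+1}\binom{4j}{j}$ admissible triangulations. The once-punctured disc with $n\geq2$ boundary marked points has $\binom{4n-m-1}{n-m}$ admissible triangulations in which the puncture has degree $m$.
\end{proposition}

\begin{proof}
Consider polygons with a distinguished side, the base, whose vertices alternate in colour along the other sides. Count their admissible triangulations, letting $y$ record the number of black vertices not on the base. Let $U(y)$ be the series for a base with two white ends. Let $B(y)$ be the series for a base with one end of each colour, with $B(0)=1$.

The triangle on a white base has an apex of either colour. The triangle on a mixed base has a white apex. Therefore
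\[
U=U^2+yB^2,\qquad B=1+BU .
\]
It follows that $U=y(1-U)^{-3}$ and $B=1+yB^4$. By Lagrange inversion,
\[
[y^j]B=\frac1{3j+1}\binom{4j}j,\qquad [y^n]U^m=\frac mn\binom{4n-m-1}{n-m}.
\]
The first formula is the first claim.

For the second, we argue as in \cite{FP}. The $m$ arcs at the puncture end at white points. Mark one of them; there are $n$ choices for its white end. The arcs cut the disc into $m$ sectors, each consisting of a triangle at the puncture and a polygon with a white base. So there are $n\,[y^n]U^m$ marked triangulations, and we divide by $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:AD}]
In both cases $\chi=1$, so the Euler product in Theorem \ref{thm:main} equals $1/\zeta(b+k-1)$. In type $A_n$ we have $b=n+3$, $k=0$ and $D=2n+3$. In type $D_n$ we have $b=n$, $k=1$ and $D=2n+1$. Now apply Proposition \ref{prop:count}.
\end{proof}

For example, the punctured digon gives
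\[
\sum_{c_1c_2\leq X}\tau(c_1+c_2)^2\sim\frac{15}{8\zeta(2)}\cdot\frac{X(\log X)^4}{4!}.
\]
In type $D_4$, where there are $51$ friezes with trivial coefficients, the constant is $\kappa=6061/(192\,\zeta(4))$.

\begin{thebibliography}{99}
\bibitem{Beardon} A. F. Beardon, \emph{The geometry of discrete groups}, Springer, 1983.
\bibitem{CC} J. H. Conway and H. S. M. Coxeter, \emph{Triangulated polygons and frieze patterns}, Math. Gaz. {\bf 57} (1973), 87--94 and 175--183.
\bibitem{CHJ} M. Cuntz, T. Holm and P. J{\o}rgensen, \emph{Frieze patterns with coefficients}, arXiv:1909.02332.
\bibitem{ES} V. Erlandsson and J. Souto, \emph{Counting geodesics of given commutator length}, arXiv:2304.10274.
\bibitem{FeT} A. Felikson and P. Tumarkin, \emph{Friezes from surfaces and Farey triangulation}, arXiv:2410.13511.
\bibitem{FST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. {\bf 201} (2008), 83--146.
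\bibitem{FT} S. Fomin and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. {\bf 255} (2018), no. 1223.
\bibitem{FP} B. Fontaine and P.-G. Plamondon, \emph{Counting friezes in type $D_n$}, arXiv:1409.3698.
\bibitem{GS} A. Ghosh and P. Sarnak, \emph{Integral points on Markoff type cubic surfaces}, Invent. Math. {\bf 229} (2022), 689--749.
\bibitem{GM} E. Gunawan and G. Muller, \emph{Superunitary regions of cluster algebras}, arXiv:2208.14521.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem{KSSZ} O. Karpenkov, I. Short, M. van Son and A. Zabolotskii, \emph{Classifying integer tilings and hypertilings}, arXiv:2601.21445.
\bibitem{MW} G. Musiker and L. Williams, \emph{Matrix formulae and skein relations for cluster algebras from surfaces}, Int. Math. Res. Not. (2013), no. 13, 2891--2944.
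\bibitem{Penner} R. C. Penner, \emph{Decorated Teichm\"uller theory of bordered surfaces}, arXiv:math/0210326.
\bibitem{Propp} J. Propp, \emph{The combinatorics of frieze patterns and Markoff numbers}, arXiv:math/0511633.
\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.
\bibitem{Zhang} R. Zhang, \emph{Positive integral points on acyclic cluster varieties}, arXiv:2503.08800.
\end{thebibliography}

\end{document}
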